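\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{ENUMERATION OF PRIME ALTERNATING LINKS IN THICKENED SURFACES OF FIXED AND OF GROWING GENUS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alternating virtual links are links in thickened surfaces that admit an alternating diagram. We determine the asymptotic number of prime alternating links with $n$ crossings in a thickened surface of genus $g\ge1$. For fixed $g$ it is $\frac{t_g}{2n}(\kappa n)^{5(g-1)/2}\lambda^n$, where $\lambda=(101+\sqrt{21001})/40$, $\kappa$ is an explicit algebraic number and $t_g$ is the map asymptotics constant. This proves the asymptotic law for links conjectured by Zinn-Justin and Zuber, and identifies its constant. We also obtain an asymptotic equivalent when the genus tends to infinity, uniformly up to any fixed fraction less than one of its maximal value $n/2$. Both results rest on a closed form for the generating functions, in which a single algebraic change of variable, independent of the genus, carries maps to links.
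\end{abstract}

{\bf keywords:} alternating links, virtual links, flypes, map enumeration, combinatorial generating functions, large genus asymptotics, Painlev\'e I

\tableofcontents

\section{Introduction}

This paper is concerned with counting alternating links in thickened surfaces by their crossing number. The objects counted are topological types, each of which may have many diagrams. On the sphere the problem was solved more than two decades ago. What we add is a solution in every positive genus, including genera comparable to the number of crossings. Related work is reviewed in Section \ref{other}.

Section \ref{motivation} recalls the problem and the topological theorem that reduces it to combinatorics. Section \ref{key} introduces the three devices used to solve it. The results are stated in Section \ref{statement}, which ends with a plan of the proofs.

\subsection{Motivation}\label{motivation}

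Let $\Sigma$ be a closed connected oriented surface of genus $g$. A link in $\Sigma\times[0,1]$ is presented by a diagram on $\Sigma$. The diagram is {\it cellular} if its complementary regions, or faces, are open discs. For $g\ge1$ it is {\it locally prime} if no disc whose boundary meets it transversally in two points contains a crossing. A {\it flype} is performed in a disc whose boundary meets the diagram in four points and which contains a tangle with a crossing next to it. The tangle is turned over, and the crossing moves to its other side.

On the sphere, Menasco and Thistlethwaite \cite{MT} proved Tait's conjecture that reduced prime alternating diagrams of the same link differ by flypes. Sundberg and Thistlethwaite \cite{ST} then counted prime alternating tangles, and found the growth rate
\begin{equation}\label{lambda}
\lambda=\frac{101+\sqrt{21001}}{40}=6.1479\ldots
\end{equation}
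for both tangles and links. Kunz-Jacques and Schaeffer \cite{KS} obtained an asymptotic equivalent for links.

Zinn-Justin and Zuber \cite{ZZ04} observed that the higher orders in the $1/N$ expansion of a complex matrix integral generate alternating diagrams in higher genus. Under the hypothesis that ordinary flypes again account for all equivalences, they computed generating functions in low genus and derived asymptotics for $g=1,2,3$. They conjectured that the pattern continues for all $g$: the growth rate remains $\lambda$, and the power of $n$ is the one that occurs for maps of genus $g$. Their topological hypothesis is now a theorem.

\begin{theorem}[Kindred \cite{Ki}]\label{flyping}
Let $g\ge1$. If two locally prime cellular alternating diagrams on $\Sigma$ represent isotopic links in $\Sigma\times[0,1]$, then they are related by flypes and isotopies of $\Sigma$.
\end{theorem}

Locally prime diagrams are also called {\it weakly prime}, and cellular alternating diagrams {\it fully alternating}. Theorem \ref{flyping} is the only input from three-dimensional topology that our proofs require.

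\subsection{Key Ingredients}\label{key}

\subsubsection{A Change of Variable Independent of the Genus}

All our generating functions are expressed through one parameter $\eta$. Set
\begin{equation}\label{zw}
z=\frac{\eta}{(1+3\eta)^2},\qquad w=\frac{\eta(1-2\eta)}{(1-\eta)^2},
\end{equation}
and define $x=\eta+O(\eta^2)$ by
\begin{equation}\label{curve}
\frac{2x}{(1-x)(1+w)}-x=\eta(1-\eta)^2 .
\end{equation}
Each of $x,z,w,\eta$ is a power series in each of the others. The variable $z$ marks crossings of arbitrary diagrams, $w$ marks crossings of their irreducible cores, and $x$ marks crossings of links. At the critical value $\eta=1/3$ one has $z=1/12$, $w=1/4$ and $x=\rho:=1/\lambda$.

\subsubsection{A Submodular Function on Sets of Crossings}

To count diagrams up to flypes one needs to know that the maximal planar tangles in a diagram do not overlap. We deduce this from the {\it deficiency} of a set $S$ of crossings, which is $|S|$ minus the number of faces having all their corners in $S$. The deficiency is submodular, and it equals $1$ exactly on planar tangles. The resulting decomposition is exact in every positive genus.

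\subsubsection{The Action Variable}

Large genus is governed by the elementary functions
\begin{equation}\label{AB}
A(\eta)=\int_\eta^{1/3}\frac{(1-3t)^{3/2}(1+t)^{1/2}}{2t^2}\,dt,\qquad
B(\eta)=\frac{\eta^{3/2}}{(1-3\eta)^{5/4}(1+\eta)^{3/4}} .
\end{equation}
When $A$ is taken as the independent variable, raising the genus by one amounts to differentiating twice, up to an error that is summable over the genus. This gives estimates that remain uniform as $\eta\to1/3$, and so treats slowly and linearly growing genus together.

\section{Statement of Results}\label{statement}

Throughout, $g\ge1$. Links are unoriented and their components are unordered. Two links in $\Sigma\times[0,1]$ are {\it equivalent} if they are related by isotopies and by maps $f\times\mathrm{id}$, with $f$ an orientation-preserving homeomorphism of $\Sigma$. In particular a link is not identified with its mirror image.

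\begin{defn}
A cellular alternating diagram is {\rm prime} if its projection cannot be disconnected by deleting two edges. Let $p_g(n)$, respectively $a_g(n)$, be the number of equivalence classes of links having a prime, respectively locally prime, cellular alternating diagram with $n$ crossings on the surface of genus $g$.
\end{defn}

Prime diagrams are locally prime (see Lemma \ref{discs}), so $p_g(n)\le a_g(n)$. For these links $n$ is the crossing number \cite{AFLT} and $g$ is the minimal genus \cite{BK}. By Kuperberg's theorem \cite{Ku} the same numbers therefore count alternating virtual links of genus $g$.

Let $Q_g(n)$ be the number of rooted maps of genus $g$ with $n$ edges, and put
$$Q_g(z)=\sum_n Q_g(n)z^n,\qquad M_g(z)=\sum_{n\ge1}\frac{Q_g(n)}{2n}z^n .$$
In Section \ref{flypes} we attach a finite symmetry group to each link counted by $a_g(n)$. Let $\ell_g(n)$ be the count in which a link is weighted by the reciprocal of the order of this group.

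\begin{theorem}\label{closed}
For every $g\ge1$, with $z(x)$ defined by \eqref{zw} and \eqref{curve},
$$L_g(x):=\sum_n\ell_g(n)x^n=M_g(z(x)).$$
In particular $xL_g'(x)$ is a rational function of $x$ and $\eta$.
\end{theorem}

The proof is given in Section \ref{structure}. On the torus, for instance, $Q_1=\eta^2(1+3\eta)/((1-3\eta)^2(1+\eta))$, and so
$$L_1=-\frac1{24}\log\big((1-3\eta)(1+\eta)^3\big)=\frac14x^2+\frac43x^3+\frac{51}8x^4+\cdots .$$
The coefficient $4/3$ comes from four links with three crossings, of weights $\frac12,\frac12,\frac16,\frac16$.

Let $t_g>0$ be the constants of Bender and Canfield \cite{BC86}, defined by $Q_g(n)\sim t_g\,n^{5(g-1)/2}12^n$. Thus $t_1=1/24$ and $t_2=7/(4320\sqrt\pi)$. Set
\begin{equation}\label{kappa}
\kappa=\frac{9}{4\rho}\left(\frac{32\rho}{25(1-\rho)}+\frac{16}{81}\right)\left(\frac{8}{5(1-\rho)^2}-1\right)^{-1}=4.814\ldots
\end{equation}

\begin{theorem}\label{fixed}
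For every fixed $g\ge1$, as $n\to\infty$,
$$p_g(n)\sim a_g(n)\sim\frac{t_g}{2n}\,(\kappa n)^{5(g-1)/2}\,\lambda^n .$$
\end{theorem}

For example, the thickened torus contains asymptotically $\lambda^n/(48n)$ prime alternating links with $n$ crossings.

\subsection{Enumerative Asymptotics in Growing Genus}

A cellular alternating diagram has at least two faces, so $g\le n/2$. For $0<x<\rho$ define
$$\cA(x)=A(\eta(x)),\qquad \chi(x)=-\frac{x\cA'(x)}{\cA(x)},\qquad \sigma(x)=\sqrt{x\chi'(x)} .$$
We show in Lemma \ref{convex} that $\chi'>0$ and that $\chi$ increases from $1$ to $\infty$.

\begin{theorem}\label{growing}
Fix $\varepsilon>0$. As $g\to\infty$, uniformly in $n$ subject to $g\le(\frac12-\varepsilon)n$,
$$p_g(n)\sim a_g(n)\sim\frac{(2g-4)!}{2\pi^2}\;\frac{B(\eta(x_0))}{\sigma(x_0)}\;\cA(x_0)^{5/2-2g}\,x_0^{-n},$$
where $x_0\in(0,\rho)$ is the solution of $\chi(x_0)=n/(2g)$.
\end{theorem}

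Theorems \ref{fixed} and \ref{growing} are proved in Section \ref{asymptotics}.

\begin{rem}
Together the two theorems cover the whole range $1\le g\le(\frac12-\varepsilon)n$. They do not cover $g/n\to1/2$, and they do not separate links by their number of components.
\end{rem}

\subsection{Other Approaches}\label{other}

The idea of accounting for local summands and flypes in higher genus by renormalizing the coupling constant with planar data is due to Zinn-Justin and Zuber \cite{ZZ02,ZZ04}. Theorem \ref{closed} is a rigorous form of it. The two reductions of Section \ref{structure} are dual to the removal of contractible $2$-cycles and $4$-cycles from a quadrangulation. These operations were used to count $2$-connected and $3$-connected maps of fixed genus in \cite{BGRW,CFGMN}.

In genus proportional to the size, Budzinski and Louf \cite{BL} counted triangulations up to a subexponential factor by probabilistic methods. In the physics literature, Mari\~no, Schiappa and Weiss \cite{MSW} predicted that the large genus behaviour of a matrix model is given by an instanton action and a one-loop amplitude. These are the roles of $A$ and $B$. We need a uniform statement of this kind for $Q_g$, and we prove it in Section \ref{large} from the recurrence of Carrell and Chapuy \cite{CC}, using convolution estimates familiar from Borel summation \cite{Co}. We know of no earlier asymptotic count of links by crossing number and genus in which the genus grows.

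\subsection{Outline}

Section \ref{background} collects the known facts about maps and planar tangles that we use. Section \ref{structure} decomposes diagrams and proves Theorem \ref{closed}. Section \ref{large} estimates $Q_g$ for large $g$. Section \ref{asymptotics} extracts the coefficients $\ell_g(n)$ and then shows that symmetric links and non-prime links are negligible. The proofs of two analytic lemmas are deferred to the appendices.

\section{Background}\label{background}

\subsection{Diagrams and Maps}

From now on {\it diagram} means cellular alternating diagram, taken up to orientation-preserving homeomorphism. Colour a corner at a crossing black if it is swept out when the over-strand is turned counterclockwise onto the under-strand, and white otherwise. Alternation says that all corners of a face have the same colour. So the faces are coloured, and every edge separates a black face from a white one. Conversely, such a colouring determines the crossings.

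Placing a vertex in each black face and an edge through each crossing gives the Tait graph. This is a bijection from diagrams with $n$ crossings to maps with $n$ edges on the same surface. The $2n$ edges of the diagram correspond to the corners of the map, on which automorphisms act freely. Hence $Q_g(n)$ counts diagrams with a marked edge, and
\begin{equation}\label{Mdiag}
M_g(z)=\sum_D\frac{z^{|D|}}{|\Aut D|},
\end{equation}
where $D$ runs over diagrams of genus $g$ and $|D|$ is the number of crossings.

\subsection{Rooted Maps}

Tutte \cite{Tu} showed that $Q_0(n)=2\cdot3^n(2n)!/(n!(n+2)!)$. Equivalently,
\begin{equation}\label{planar}
Q_0(z)=(1+3\eta)(1-\eta),\qquad \sum_{n\ge0}(2n+1)Q_0(n)z^{n+1}=\eta .
\end{equation}
For $g\ge1$ the series $Q_g(z)=O(z^{2g})$ is a rational function of $\eta$ whose only poles are $\eta=1/3$ and $\eta=-1$ \cite{BC91,CC}. Since $1-12z=(1-3\eta)^2/(1+3\eta)^2$, the definition of $t_g$ gives
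\begin{equation}\label{pole}
Q_g(z)\sim t_g\,\Gamma\!\left(\tfrac{5g-3}2\right)(1-12z)^{-(5g-3)/2}\qquad(\eta\to1/3).
\end{equation}
Carrell and Chapuy \cite{CC} proved that for $n\ge1$
\begin{align}\label{CC}
(n+1)Q_g(n)={}&4(2n-1)Q_g(n-1)+(n-1)(2n-1)(2n-3)Q_{g-1}(n-2)\\
&+3\sum_{i+j=n-2}\ \sum_{h=0}^g(2i+1)(2j+1)Q_h(i)Q_{g-h}(j).\nonumber
\end{align}
Here $Q_g(0)=\delta_{g,0}$, and terms with a negative index vanish. Finally, the $t_g$ are determined by the formal solution of the Painlev\'e I equation, and \cite{BGR,GLM}
\begin{equation}\label{tg}
t_g\sim\frac{3^{1/4}}{2\pi^{3/2}}\;2^{2-g}\;\frac{\Gamma(2g-\frac12)}{\Gamma(\frac{5g-1}2)}\left(\frac{8\sqrt3}5\right)^{1/2-2g}\qquad(g\to\infty).
\end{equation}

\subsection{Planar Tangles}

A {\it two-ended insertion} is either a plain arc or a planar diagram cut open along an edge. With the colours on its two sides prescribed, such insertions are counted by $Q_0$.

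A {\it prime tangle} is a connected alternating diagram in a disc, with at least one crossing, four fixed endpoints and a prescribed colouring of the four boundary arcs, such that no subdisc whose boundary meets it in two points contains a crossing. Its {\it closure} is the planar diagram obtained by collapsing the boundary circle to an additional crossing $\infty$. The closure has no two-edge cut, and its Tait graph is a rooted nonseparable map. Let $T(y)=y+2y^2+6y^3+\cdots$ count prime tangles. Tutte's relation \cite{Tu} between planar and nonseparable maps reads $Q_0=1+2y+yT(y)$ with $y=zQ_0^2=\eta(1-\eta)^2$. Therefore
\begin{equation}\label{Tw}
T\big(zQ_0(z)^2\big)=w .
\end{equation}

Sundberg and Thistlethwaite \cite{ST} (see also \cite{ZZ02}) proved that the series $w(x)=x+2x^2+4x^3+10x^4+\cdots$ counting flype classes of prime tangles is determined by
\begin{equation}\label{STeq}
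w^2-\big(1+x-\zeta(w)\big)w+\zeta(w)+\frac{x(1+x)}{1-x}=0 .
\end{equation}
Here $\zeta(w)=w^5+\cdots$ counts basic polyhedral templates, so its coefficients are nonnegative. In the parametrization \eqref{zw} it is $\zeta=w(1-w)/(1+w)-\eta(1-\eta)^2$. Substituting this in \eqref{STeq} gives \eqref{curve}, so the two uses of the letter $w$ agree. Differentiating \eqref{curve} yields
\begin{equation}\label{wprime}
w'(x)=\left(\frac{2}{(1-x)^2(1+w)}-1\right)\left(\frac{2x}{(1-x)(1+w)^2}+(1-\eta)^4\right)^{-1}.
\end{equation}

\begin{lem}\label{wsing}
The algebraic series $w(x)$ has radius of convergence $\rho$, and $\rho$ is its only singularity on $|x|=\rho$. One has $w(\rho)=1/4$, $w'(\rho)<\infty$ and $w''(\rho-)=\infty$. Near $\rho$, $\eta$ is a convergent power series in $(1-x/\rho)^{1/2}$, and
$$1-12z(x)\sim\kappa^{-1}(1-x/\rho).$$
\end{lem}

This is essentially contained in \cite{ST}. A proof is given in Appendix \ref{appw}.

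\section{Structure of Diagrams in Positive Genus}\label{structure}

\subsection{The Deficiency}

Let $D$ be a diagram with set of crossings $V$. For $S\subset V$ let $K(S)$ be the subcomplex of $\Sigma$ formed by the cells all of whose vertices lie in $S$, and let $N(S)$ be a regular neighbourhood of it. Let $f(S)$ be the number of faces in $K(S)$, and $e(S)$ the number of edges with exactly one end in $S$. The deficiency is
$$d(S)=|S|-f(S).$$
It is additive over the components of $K(S)$, and $d(V)=2g-2$. If $j\ge0$ is the number of faces of $K(S\cup S')$ lying in neither $K(S)$ nor $K(S')$, then
\begin{equation}\label{submod}
d(S\cup S')+d(S\cap S')+j=d(S)+d(S').
\end{equation}
If $f^*(X)$ denotes the number of faces with at least one vertex in $X$, then
\begin{equation}\label{compl}
d(V\setminus X)=2g-2+f^*(X)-|X| .
\end{equation}
These identities and the next lemma also hold on the sphere.

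\begin{lem}\label{def}
Let $\emptyset\ne S\ne V$ with $K(S)$ connected. Then $d(S)\ge0$. For $m=1,2$, one has $d(S)=m-1$ if and only if $N(S)$ is a disc and $e(S)=2m$.
\end{lem}

\begin{proof}
Let $N(S)$ have genus $h$ and $r\ge1$ boundary circles. As $K(S)$ has $2|S|-e(S)/2$ edges,
$$d(S)=e(S)/2-(2-2h-r).$$
The boundary of $N(S)$ meets $D$ in $e(S)$ points. Each boundary circle meets $D$, because a face outside $K(S)$ has a vertex outside $S$. By the colouring it does so an even number of times. So $e(S)\ge2r$ and $d(S)\ge2h+2r-2$. This is at least $2$ unless $N(S)$ is a disc, and for a disc $d(S)=e(S)/2-1$.
\end{proof}

\begin{lem}\label{discs}
Let $g\ge1$ and $m\in\{1,2\}$. Let $\Delta$ be a disc whose boundary meets $D$ transversally in $2m$ points, and suppose that the set $S$ of crossings in $\Delta$ is nonempty. Then $S\ne V$ and $d(S)\le m-1$.
\end{lem}

\begin{proof}
Collapsing $\partial\Delta$ to a point turns $D\cap\Delta$ into a connected plane graph with $|S|+1$ vertices and $2|S|+m$ edges. Of its $|S|+m+1$ faces, at most $2m$ touch the new vertex. The others are faces of $K(S)$, so $d(S)\le m-1$. At least two further faces of $D$ meet $\partial\Delta$. Hence $S=V$ would give $2g-2\le m-3<0$.
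\end{proof}

By the two lemmas, {\it $D$ is locally prime if and only if $d(S)\ge1$ for all nonempty proper subsets $S$}. The same inequality holds in the closure of a prime tangle, which has no two-edge cut.

\subsection{Removal of Local Summands}

\begin{prop}\label{two}
Every diagram of genus $g\ge1$ is obtained in a unique way from a locally prime diagram by placing a two-ended insertion on each edge.
\end{prop}

\begin{proof}
Choose $S$ maximal among the proper subsets of $V$ with $d(S)=0$; it may be empty. By Lemma \ref{def}, each component of $N(S)$ is a disc containing a two-ended insertion. Replace these insertions by arcs to get a diagram $D'$. Its faces correspond to the faces of $D$ outside $K(S)$, so
\begin{equation}\label{dD}
d_{D'}(U)=d_D(U\cup S)\qquad(U\subset V\setminus S).
\end{equation}
By maximality of $S$, the diagram $D'$ is locally prime.

For uniqueness, let $D$ be obtained from any locally prime $D'$ by insertions, and let $S$ be the set of inserted crossings. Then $d(S)=0$ and \eqref{dD} holds. It suffices to show that $S$ contains every proper subset $S'$ with $d(S')=0$. If $S\cup S'\ne V$, then \eqref{submod} gives $d(S\cup S')\le0$, and \eqref{dD} forces $S'\subset S$.

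If $S\cup S'=V$, then $X=V\setminus S'$ is a nonempty subset of $S$. Let $X_i$ be its nonempty parts in the various insertions. Close up the $i$-th insertion to a planar diagram. There Lemma \ref{def} and \eqref{compl} show that at least $|X_i|+2$ faces touch $X_i$. At most two of them are not interior to the insertion, and those two have different colours. So $f^*(X)\ge|X|+2$ in $D$. Now \eqref{compl} gives $d(S')\ge2g$, a contradiction.
\end{proof}

\subsection{The Irreducible Core}

In a locally prime diagram of genus $g\ge1$, call a proper subset $S\subset V$ a {\it tangle} if $d(S)=1$. Then $K(S)$ is connected, and $N(S)$ is a disc containing a prime tangle. Since $|V|\ge2$, single crossings are tangles. The diagram is {\it irreducible} if there are no others.

\begin{lem}\label{union}
The union of two intersecting tangles is a tangle.
\end{lem}

\begin{proof}
Let $Y=S\cap S'\ne\emptyset$. By \eqref{submod}, $d(S\cup S')\le1$, so it remains to exclude $S\cup S'=V$. In that case \eqref{submod} reads $2g-2+d(Y)+j=2$, whence $d(Y)\le2$ and $j\le1$. Each edge lies on two distinct faces, so $K=K(S)\cup K(S')$ contains every edge of $D$. Thus $H_1(K)$ maps onto $H_1(\Sigma)$ and has rank at least $2$.

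On the other hand, $K(S)$ and $K(S')$ are contractible, and their intersection $K(Y)$ has at most $d(Y)\le2$ components. By the Mayer--Vietoris sequence $H_1(K)$ has rank at most $1$.
\end{proof}

\begin{prop}\label{four}
Every locally prime diagram of genus $g\ge1$ is obtained in a unique way from an irreducible diagram, its {\rm core}, by substituting a prime tangle for each crossing. Every such substitution gives a locally prime diagram.
\end{prop}

\begin{proof}
By Lemma \ref{union} the maximal tangles $S_v$ partition $V$. Replace each disc $N(S_v)$ by one crossing $v$ to get a diagram $C$. Its faces correspond to the faces of $D$ lying in no $K(S_v)$, so
\begin{equation}\label{dC}
d_C(U)=d_D\Big(\bigcup_{v\in U}S_v\Big).
\end{equation}
Hence $C$ is locally prime, and by maximality it is irreducible.

Conversely, let $D$ be obtained by substitution from an irreducible $C$, and call the set $S_v$ of crossings replacing $v$ a block. No face of $C$ has $v$ as its only vertex, since $d_C(\{v\})=1$. So a nonempty subset of $S_v$ has the same deficiency in $D$ as in the closure of the substituted tangle, and this is at least $1$. Moreover $d(S_v)=1$, and \eqref{dC} holds.

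Let $\emptyset\ne S\ne V$. By \eqref{submod}, adjoining to $S$ a block that it meets does not increase $d$. Do this for as long as the set remains proper. If we reach a union of blocks, its deficiency is at least $1$ by \eqref{dC}. Otherwise we reach a set whose complement $X\ne\emptyset$ lies in one block. In the closure of that block, \eqref{compl} shows that at least $|X|+3$ faces touch $X$. In passing to $D$, the only identifications are between the two black faces and between the two white faces at $\infty$. So $f^*(X)\ge|X|+1$ in $D$, and \eqref{compl} again gives deficiency at least $1$. Thus $d(S)\ge1$, and $D$ is locally prime.

By Lemma \ref{union} the maximal tangles of $D$ are unions of blocks. By \eqref{dC} and the irreducibility of $C$ they are single blocks. This proves uniqueness.
\end{proof}

\subsection{Flypes and the Proof of Theorem \ref{closed}}\label{flypes}

Let a flype of a locally prime diagram be performed in a disc $\Delta$. By Lemma \ref{discs} the crossings in $\Delta$ form a tangle $S$. The four edges leaving $S$ account for all four points of $D\cap\partial\Delta$, so $\Delta$ may be taken to be $N(S)$. As $S$ lies in a maximal tangle, the flype leaves the core unchanged and acts on one of the substituted tangles. Conversely, a flype of a substituted tangle is a flype of $D$.

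By Theorem \ref{flyping}, the links counted by $a_g$ are therefore in bijection with pairs consisting of an irreducible diagram $C$ and an $\Aut C$-orbit of {\it decorations}. A decoration assigns a flype class of prime tangles to each crossing of $C$. We define the {\it symmetry group} of the link to be the stabilizer of its decoration.

Put $C_g(w)=\sum_C w^{|C|}/|\Aut C|$, summed over irreducible diagrams of genus $g$. The orbit-stabilizer formula gives
\begin{equation}\label{LC}
L_g(x)=C_g(w(x)).
\end{equation}
A diagram has twice as many edges as crossings. So Propositions \ref{two} and \ref{four}, with \eqref{Mdiag} and \eqref{Tw}, give in the same way
$$M_g(z)=C_g\big(T(zQ_0^2)\big)=C_g(w).$$
Hence $L_g(x)=M_g(z(x))$, and
\begin{equation}\label{Lprime}
xL_g'(x)=\frac{Q_g(z)}{2z}\left(\frac{1-\eta}{1+3\eta}\right)^3xw'(x).
\end{equation}
By \eqref{wprime} this is rational in $x$ and $\eta$. \qed

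\section{Map Generating Functions in Large Genus}\label{large}

\subsection{Normal Form of the Recurrence}

Introduce
$$s=z^{-1/2}=\frac{1+3\eta}{\eta^{1/2}},\qquad \omega^2=s^2-8-12\eta=\frac{(1-3\eta)(1+\eta)}{\eta},\qquad \mu=\frac{\eta}{(1-3\eta)^{3/4}(1+\eta)^{1/4}},$$
with $s,\omega,\mu>0$ for $0<\eta<1/3$. One checks directly that
\begin{equation}\label{ident}
\frac{dA}{ds}=\omega,\qquad \frac\mu\omega=B,\qquad \mu^2\omega^3=\eta^{1/2}(1+\eta),\qquad \frac{d}{ds}\log(\mu^2\omega^3)=-\frac{s}{\omega^2}.
\end{equation}

\begin{lem}\label{inverse}
The inverse of $A:(0,1/3)\to(0,\infty)$ extends holomorphically to $|\arg A|<\pi$, and it is real only for $A>0$. It satisfies $1-3\eta\sim\mathrm{const}\cdot A^{2/5}$ as $A\to0$, and $\eta\sim1/(2A)$ as $A\to\infty$.
\end{lem}

The proof is in Appendix \ref{appA}. For $\nu>0$ let $\cO_\nu$ be the space of holomorphic functions on $|\arg A|<\pi$ that are $O(|A|^{-\nu})$ on each smaller sector. Write $\partial=d/dA$. Cauchy's estimate gives $\partial\cO_\nu\subset\cO_{\nu+1}$. The functions $\mu$ and $\omega$ do not vanish, and they behave like powers of $A$ at $0$ and at $\infty$. So $\alpha=\partial\log\mu$ and $\beta=\partial\log\omega$ lie in $\cO_1$. Also $B\in\cO_{1/2}$. Define
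$$U_g=\frac{Q_g(z)}{s\mu},\qquad \nu_g=2g-\frac32\qquad(g\ge1).$$
By \eqref{pole}, $A^{\nu_g}U_g$ has a limit as $A\to0$, which we write as $\gamma_g\Gamma(\nu_g)$. As $A\to\infty$ one has $U_g=O(|A|^{1/2-2g})$. Hence $U_g\in\cO_{\nu_g}$.

\begin{lem}\label{normal}
There are $b\in\cO_1$, $c_2\in\cO_2$ and $c_3\in\cO_3$ such that for all $g\ge2$
$$(\partial+b)(U_g-\partial^2U_{g-1})=c_2\,\partial U_{g-1}+c_3U_{g-1}-6B\sum_{h=1}^{g-1}(\partial+\alpha)U_h\cdot(\partial+\alpha)U_{g-h}.$$
\end{lem}

\begin{proof}
Let $P_g=Q_g/s=\sum_nQ_g(n)s^{-2n-1}$, and let primes denote $d/ds$. For $P=\sum_g\epsilon^gP_g$, the recurrence \eqref{CC} reads
$$(s^2-8)P'-sP+6P'^2+2=\epsilon P'''.$$
By \eqref{planar}, $P_0'=-\eta$. The coefficient of $\epsilon^g$ is therefore
$$\omega^2P_g'-sP_g=P_{g-1}'''-6\sum_{h=1}^{g-1}P_h'P_{g-h}' .$$
Substitute $P_h=\mu U_h$ and $d/ds=\omega\partial$, and divide by $\mu\omega^3$. The left side becomes $(\partial+\alpha-s\omega^{-3})U_g$. By \eqref{ident}, $\alpha-s\omega^{-3}=3\alpha+3\beta$; call this function $b$. The third derivative becomes
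$$(\partial+\alpha+2\beta)(\partial+\alpha+\beta)(\partial+\alpha)U_{g-1}=(\partial^3+b\,\partial^2+c_2\partial+c_3)U_{g-1},$$
with $c_2\in\cO_2$ and $c_3\in\cO_3$. The quadratic sum acquires the factor $\mu/\omega=B$.
\end{proof}

\subsection{Uniform Estimates}

For $|\arg A|<3\pi/4$ put $\langle A\rangle=|A|\cos\big(\max(|\arg A|-\pi/4,0)\big)$. From here on $C$ denotes a constant, independent of $g$ and $n$, which may change from line to line.

\begin{prop}\label{Ug}
For all $g\ge1$ and $|\arg A|<3\pi/4$,
\begin{equation}\label{Ubound}
|U_g(A)|\le C\,\Gamma(\nu_g)\,\langle A\rangle^{-\nu_g}.
\end{equation}
As $g\to\infty$, uniformly for bounded $A\neq0$ with $|\arg A|\le\pi/4$,
\begin{equation}\label{Uasym}
U_g(A)=(\gamma+o(1))\,\Gamma(\nu_g)A^{-\nu_g},\qquad \gamma=(2\pi^3)^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
{\it Step 1: norms.} For $u\in\cO_\nu$ and $|\arg k|\le\pi/4$ let $\hat u(k)=\frac1{2\pi i}\int u(A)e^{kA}dA$. The contour consists of the rays $\arg A=\pm7\pi/8$ joined by an arc of radius $1/|k|$. Then $\hat u=O(|k|^{\nu-1})$, and Laplace inversion gives
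\begin{equation}\label{laplace}
u(A)=\int_0^{\infty e^{i\vartheta}}\hat u(k)e^{-kA}\,dk\qquad\big(|\vartheta|\le\pi/4,\ |\arg A+\vartheta|<\pi/2\big).
\end{equation}
Set $\|u\|_\nu=\Gamma(\nu)\sup|k^{1-\nu}\hat u(k)|$. Products become convolutions and $\partial$ becomes multiplication by $-k$. So
$$\|uv\|_{\nu+\nu'}\le\|u\|_\nu\|v\|_{\nu'},\qquad \|\partial u\|_{\nu+1}=\nu\|u\|_\nu .$$
Let $\psi_g(k)=k^{1-\nu_g}\hat U_g(k)$ and $N_g=\sup|\psi_g|<\infty$. Put
$$e_g=\sup|\psi_g-\psi_{g-1}|=\|U_g-\partial^2U_{g-1}\|_{\nu_g}/\Gamma(\nu_g).$$
Take the norm $\|\cdot\|_{\nu_g+1}$ in Lemma \ref{normal}. Once $\nu_g\ge2\|b\|_1$, the term containing $b$ can be absorbed on the left. So for all large $g$
\begin{equation}\label{eg}
e_g\le\frac{C}{g^2}N_{g-1}+C\sum_{1\le h\le g/2}W_{g,h}N_hN_{g-h},\qquad W_{g,h}=\frac{\Gamma(\nu_h+1)\Gamma(\nu_{g-h}+1)}{\Gamma(\nu_g+1)} .
\end{equation}
Also $N_g\le N_{g-1}+e_g$.

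{\it Step 2: $N_g$ is bounded.} We have $W_{g,1}=O(g^{-2})$ and
$$\frac{W_{g,h+1}}{W_{g,h}}=\frac{(2h-\frac12)(2h+\frac12)}{(2g-2h-\frac32)(2g-2h-\frac52)} .$$
This ratio is at most $1$ for $h+1\le g/2$. It is at most $4\theta^2$ if $h\le\theta g$, $\theta\le1/4$ and $g\ge5$. In particular $\sum_hW_{g,h}$ is bounded, and induction gives $N_g\le K^{g-1/2}$ for a large constant $K$. Thus $R=\max(1,\limsup N_g^{1/g})$ is finite.

Choose $\theta\in(0,1/4]$ with $4\theta^2(R+1)\le1/2$. Then choose $R'\in(R,R+1)$ so that $R''=(4\theta^2)^\theta R'<R$. Let $N_g^*=\max_{h\le g}N_h$. Since $N_h\le CR'^h$, the terms of \eqref{eg} with $h\le\theta g$ add up to at most $Cg^{-2}N_{g-1}^*$. Each remaining term is at most $CR''^g$. Therefore
$$e_g\le Cg^{-2}N_{g-1}^*+CgR''^g,\qquad N_g^*\le(1+Cg^{-2})N_{g-1}^*+CgR''^g .$$
It follows that $R\le\max(1,R'')$. Hence $R=1$ and $R''<1$. So $N_g$ is bounded and $e_g=O(g^{-2})$. Taking the best $\vartheta$ in \eqref{laplace} now gives \eqref{Ubound}.

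{\it Step 3: the limit.} By Step 2, $\psi_g$ converges uniformly as $g\to\infty$. For each $g$, dominated convergence in the definition of $\hat U_g$ gives $\psi_g(k)\to\gamma_g$ as $|k|\to\infty$. Hence $\gamma_g$ has a limit $\gamma$, and $\psi_g(k)\to\gamma$ when $g$ and $|k|$ both tend to infinity. For $|\arg A|\le\pi/4$, formula \eqref{laplace} reads
$$U_g(A)=A^{-\nu_g}\int_0^\infty\psi_g(t/A)\,t^{\nu_g-1}e^{-t}dt .$$
The mass of this gamma density escapes to infinity with $g$, which gives \eqref{Uasym}.

It remains to find $\gamma$. As $\eta\to1/3$ one has $A\sim A_0(1-12z)^{5/4}$ with $A_0=8\sqrt6/5$, and $s\mu\sim6^{-1/4}(1-12z)^{-3/8}$. So \eqref{pole} gives
$$\gamma_g=6^{1/4}A_0^{\nu_g}\,t_g\,\Gamma(\tfrac{5g-3}2)/\Gamma(\nu_g).$$
By \eqref{tg} this tends to $(2\pi^3)^{-1/2}$.
\end{proof}

\section{Asymptotic Enumeration}\label{asymptotics}

We first prove the formulas of Theorems \ref{fixed} and \ref{growing} for $\ell_g(n)$. We then show that $a_g(n)\sim\ell_g(n)$ and $p_g(n)\sim a_g(n)$ in both regimes.

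\subsection{Fixed Genus}

With $r=\sqrt{1-4w}$ one has $\eta=(1-r)/(3-r)$. For $|w|<1/4$ this is finite and avoids $-1$ and $\pm1/3$. Hence $C_g$ is analytic in that disc. If $|x|\le\rho$ and $x\ne\rho$, then $|w(x)|<1/4$, because $w=x+2x^2+\cdots$ has nonnegative coefficients. By \eqref{LC} and Lemma \ref{wsing}, $\rho$ is the only singularity of the algebraic function $xL_g'$ in $|x|\le\rho$. At $\rho$ one has $xz'/z\to1/\kappa$, so by \eqref{pole}
$$xL_g'(x)\sim\tfrac12\,t_g\,\Gamma\!\left(\tfrac{5g-3}2\right)\kappa^{5(g-1)/2}(1-x/\rho)^{-(5g-3)/2}.$$
Singularity analysis \cite[Chapter VI]{FS} gives $n\ell_g(n)\sim\frac12t_g(\kappa n)^{5(g-1)/2}\lambda^n$.

\subsection{Growing Genus}

By \eqref{ident}, $dM_g=Q_g\,dz/(2z)=-BU_g\,dA$. Thus
\begin{equation}\label{FH}
F(x):=xL_g'(x)=H(x)\,U_g(\cA(x)),\qquad H=-x\cA'B=\chi\cA B .
\end{equation}
By Lemma \ref{wsing}, near $\rho$ the functions $(1-x/\rho)^{-5/4}\cA$ and $(1-x/\rho)^{3/8}H$ are convergent series in $(1-x/\rho)^{1/2}$ with positive constant terms.

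\begin{lem}\label{convex}
On $(0,\rho)$ one has $\chi'>0$. Moreover $\chi(0+)=1$ and $\chi(\rho-)=\infty$.
\end{lem}

\begin{proof}
The limits follow from \eqref{AB} and the expansion just noted. The series $wC_g'(w)=-wB\,U_g\,dA/dw$ has nonnegative coefficients, so its logarithm is convex in $\log w$. Subtract $\log\Gamma(\nu_g)$, divide by $2g$ and apply \eqref{Uasym}. It follows that $-\log A$ is convex in $\log w$. Its first derivative is positive. The second derivative of $\log w$ with respect to $\log x$ is a variance, and is positive too. The chain rule gives $x\chi'>0$.
\end{proof}

Write $x_0=\rho(1-\delta)$. The hypothesis $g\le(\frac12-\varepsilon)n$ keeps $x_0$ away from $0$. So at $x_0$, with constants depending on $\varepsilon$,
\begin{equation}\label{orders}
\chi\asymp\sigma\asymp\delta^{-1},\qquad \cA\asymp\delta^{5/4},\qquad H\asymp s\mu\asymp\delta^{-3/8},\qquad \delta\asymp g/n .
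\end{equation}
To prove uniformity it suffices to treat sequences along which $g\to\infty$ and $\delta$ converges. We start from
$$n\ell_g(n)=\frac{x_0^{-n}}{2\pi}\int_{-\pi}^{\pi}F(x)\,e^{-in\phi}\,d\phi,\qquad x=x_0e^{i\phi}.$$

{\it The central arc.} Let $|\phi|\le c\delta$, with $c$ a small constant. Then $|\arg\cA(x)|\le\pi/4$, the function $H\cA^{3/2}$ varies by a factor $1+O(|\phi|/\delta)$, and
$$\log\frac{\cA(x)}{\cA(x_0)}=-i\chi(x_0)\phi+\tfrac12\sigma(x_0)^2\phi^2+O(|\phi|^3\delta^{-3}).$$
For small $c$ the error term is at most $\sigma(x_0)^2\phi^2/4$. Since $2g\chi(x_0)=n$, formula \eqref{Uasym} and Laplace's method show that this arc contributes
\begin{equation}\label{main}
(1+o(1))\,\frac{\gamma\,\Gamma(\nu_g)\,H(x_0)\,\cA(x_0)^{-\nu_g}\,x_0^{-n}}{\sigma(x_0)\sqrt{4\pi g}} .
\end{equation}

{\it The rest of the circle.} We must show that the integral of $|F(x)|/F(x_0)$ over $|\phi|\ge c\delta$ is $o(\delta/\sqrt g)$. By \eqref{LC},
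\begin{equation}\label{positivity}
|F(x)|\le x_0w'(x_0)\,C_g'(|w(x)|).
\end{equation}
Suppose first that $\delta$ has a positive limit. On this range $|w(x)|\le w(x_1)$ for some fixed $x_1<\lim x_0$, and so $|F(x)|\le CF(x_1)$. By \eqref{Uasym}, $F(x_1)/F(x_0)$ is exponentially small in $g$.

Now suppose that $\delta\to0$, and fix a small $\phi_1$. For $|\phi|\ge\phi_1$, the same use of \eqref{positivity} bounds $|F(x)|/F(x_0)$ by $(C\delta^{5/4})^{\nu_g}$, which suffices. For $c\delta\le|\phi|\le\phi_1$ we have $|H(x)|\le CH(x_0)$ and
$$\frac{\cA(x)}{\cA(x_0)}=(1-i\phi/\delta)^{5/4}\Big(1+O\big(\sqrt{\delta+\phi_1}\big)\Big).$$
Put $\tan\vartheta=|\phi|/\delta$ with $\vartheta\in(0,\pi/2)$. Then $5\vartheta/4-\pi/4\le\min(\vartheta,3\pi/8)$. So for small $\phi_1$ and $\delta$,
$$\frac{\langle\cA(x)\rangle}{\cA(x_0)}\ge\Big(1-O\big(\sqrt{\delta+\phi_1}\big)\Big)(\sec\vartheta)^{1/4}\ge(1+\phi^2/\delta^2)^{1/10}.$$
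By \eqref{Ubound} this range contributes at most $C\delta\int_c^\infty(1+t^2)^{-\nu_g/10}dt=o(\delta/\sqrt g)$.

Hence $n\ell_g(n)$ is given by \eqref{main}. Insert $H=\chi\cA B$, $\chi(x_0)=n/(2g)$ and $\Gamma(\nu_g)\sim(2g)^{3/2}(2g-4)!$. This is the formula of Theorem \ref{growing} for $\ell_g(n)$.

For later use, put $\Pi=\Gamma(\nu_g)\,\delta^{-3/8}\cA(x_0)^{-\nu_g}x_0^{-n}$. We have shown that
\begin{equation}\label{size}
\ell_g(n)\asymp\frac{\Pi\,\delta}{n\sqrt g}.
\end{equation}
By the preceding subsection, \eqref{size} also holds for fixed $g$ and $n\to\infty$, with $x_0$ defined in the same way.

\subsection{Symmetric Links}

Let $a_g^{\rm sym}(n)$ be the number of links with nontrivial symmetry group. Then $0\le a_g(n)-\ell_g(n)\le a_g^{\rm sym}(n)$.

\begin{lem}\label{sym}
For all $g\ge1$ one has $\sum_nn\,a_g^{\rm sym}(n)\rho^n\le C^gg!$.
\end{lem}

\begin{proof}
A symmetric link has a symmetry of some prime order $q$. It acts on the Tait graph of the core, and it presents $\Sigma$ as a cyclic cover of a surface of genus $h$ with $m$ branch points. These lie at vertices, at centres of faces or, if $q=2$, at midpoints of edges. The Riemann--Hurwitz formula $2g-2=q(2h-2)+m(q-1)$ gives
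$$h\le(g+1)/2,\qquad m\le2g+2,\qquad q^{2h+m}\le q^{2+2g/(q-1)}\le q^24^g .$$
Make each branch point at a midpoint into a vertex of degree one. The quotient of the Tait graph is then a map of genus $h$ with $k\ge1$ edges. The link is determined by the following data:
\begin{itemize}
\item the quotient map (at most $Q_h(k)$ choices);
\item the branch points among its vertices and faces (at most $2^{k+2}$ choices);
\item those branch points, say $j$ of them, that come from midpoints (at most $2^{2g+2}$ choices);
\item the monodromy of the cover (at most $q^{2h+m}$ choices);
\item one flype class of prime tangles for each edge.
\end{itemize}
The last choice has generating function $w(x^q)^{k-j}w(x)^j$, where $j\le 2g+2$, and $j=0$ unless $q=2$.

Since $w(x)\le x+(\frac14-\rho)(x/\rho)^2$ on $[0,\rho]$, we have $w(\rho^2)<1/30$, and hence $w(\rho^q)<\rho^{q-2}/30$. Also $w(\rho)<8/30$. As $w'(\rho)$ is finite, applying $x\,d/dx$ at $x=\rho$ multiplies this generating function by at most $Cqk$. The sum in the lemma is therefore at most
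$$C^g\sum_qq^3\rho^{q-2}\sum_{h\le(g+1)/2}\ \sum_{k\ge1}k\,Q_h(k)\,15^{-k}\le C^g\sum_{h\le(g+1)/2}Q_h(z)\big|_{z=1/14}.$$
By \eqref{Ubound}, each term of the last sum is at most $C^{h+1}(2h)!$.
\end{proof}

For fixed $g$ the convergence of the series gives $a_g^{\rm sym}(n)=o(\lambda^n/n)=o(\ell_g(n))$. For $g\to\infty$, \eqref{orders} and \eqref{size} give $n\ell_g(n)\ge C^{-g}(2g)!\,\lambda^n$, whereas $n\,a_g^{\rm sym}(n)\le C^gg!\,\lambda^n$. In both regimes $a_g(n)\sim\ell_g(n)$.

\subsection{Links That Are Not Prime}

\begin{lem}\label{cut}
If a locally prime diagram has a two-edge cut, so does its core.
\end{lem}

\begin{proof}
Let $e(X)=2$. If $X$ is a union of blocks there is nothing to prove. Otherwise $X$ splits a block $S_v$ into nonempty parts $Y=S_v\cap X$ and $Y'$. We have $e(Y),e(Y')\ge4$ and $e(S_v)=4$, so at least two edges join $Y$ to $Y'$. These must be the two edges of the cut. It follows that no other block is split, and that exactly two of the edges leaving $S_v$ start in $Y$. They end in $X\setminus Y$, which is thus a union of blocks with $e(X\setminus Y)=2$.
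\end{proof}

Let $C_g^{\rm cut}(w)$ be the part of $C_g(w)$ coming from cores with a two-edge cut. By Lemmas \ref{sym} and \ref{cut}, it remains to show that $[x^n]C_g^{\rm cut}(w(x))=o(\ell_g(n))$.

The dual graph of a diagram has no loops, so a two-edge cut is crossed by a separating simple closed curve. In a core, both sides of this curve have positive genus, by local primeness. The curve persists in every diagram built on that core by Propositions \ref{four} and \ref{two}. Cutting along it and capping off gives two diagrams, each with a marked edge, and these determine the original diagram. Hence, for $0<\eta<1/3$,
$$C_g^{\rm cut}(w)\le\sum_{h=1}^{g-1}Q_h(z)Q_{g-h}(z)\le C(s\mu)^2A^{3-2g}\sum_{h=1}^{g-1}\Gamma(\nu_h)\Gamma(\nu_{g-h}).$$
By log-convexity of $\Gamma$ the last sum is $O(g^{-2}\Gamma(\nu_g))$. With \eqref{orders} this gives
$$C_g^{\rm cut}(w(x_0))\,x_0^{-n}\le C\,\Pi\,\delta^{3/2}g^{-2}.$$
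Let $Z_k$ be the sum of $k$ independent copies of a random variable $\xi\ge1$ with $\mathbb E\,t^\xi=w(x_0t)/w(x_0)$. Then $[x^n]w(x)^k=w(x_0)^kx_0^{-n}\,\mathbb P(Z_k=n)$. By \eqref{size} and $\delta\asymp g/n$,
\begin{equation}\label{ratio}
\frac{[x^n]C_g^{\rm cut}(w(x))}{\ell_g(n)}\le\frac{C\sqrt n}{g}\,\max_{k\le n}\mathbb P(Z_k=n).
\end{equation}

Put $\pi_k=\max_m\mathbb P(Z_k=m)\le\frac1{2\pi}\int_{-\pi}^\pi|\mathbb Ee^{i\phi\xi}|^kd\phi$. The mean of $\xi$ is bounded, because $w'(\rho)<\infty$. By symmetry of the summands,
$$\mathbb P(Z_k=n)=\frac kn\,\mathbb E[\xi_1;Z_k=n]\le\frac{Ck}n\,\pi_{k-1}.$$
The variable $\xi$ takes the values $1$ and $2$ with probabilities bounded below, so $\pi_k\le Ck^{-1/2}$. Therefore \eqref{ratio} is $O(1/g)$. This completes the proof of Theorem \ref{growing}.

If $g$ is fixed, then $\delta\to0$, and $\xi$ converges in law to a variable of infinite variance by Lemma \ref{wsing}. So for each $K$ there is a neighbourhood of $\phi=0$ on which $|\mathbb Ee^{i\phi\xi}|\le e^{-K\phi^2}$ for all small $\delta$. Outside that neighbourhood $|\mathbb Ee^{i\phi\xi}|$ is bounded away from $1$. It follows that $\sqrt k\,\pi_k\to0$ as $k\to\infty$ and $\delta\to0$. Hence $\max_{k\le n}k\pi_{k-1}=o(\sqrt n)$, and \eqref{ratio} again tends to $0$. This completes the proof of Theorem \ref{fixed}. \qed

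\appendix

\section{Proof of Lemma \ref{wsing}}\label{appw}

For $0\le\eta\le1/3$ the left side of \eqref{curve} increases from $0$ to $\infty$ as $x$ runs over $[0,1)$. So \eqref{curve} has a unique solution there, and along this branch \eqref{wprime} is finite and positive. At $\eta=1/3$ the equation becomes $135x^2+101x-20=0$, whose positive root is $\rho$. Thus $w$ is analytic along $[0,\rho)$ and $w(\rho)=1/4$.

Since $1-\eta=2/(3-\sqrt{1-4w})$, formula \eqref{wprime} shows that $w''(\rho-)=\infty$. By Pringsheim's theorem the radius of convergence is $\rho$. We have
$$1-4w=\left(\frac{1-3\eta}{1-\eta}\right)^2 .$$
So $\rho-x$ is analytic in $\eta$ with a double zero at $1/3$, and $\eta$ is a convergent series in $(1-x/\rho)^{1/2}$. Moreover $1-12z\sim(1-4w)/9\sim\frac49\rho w'(\rho)(1-x/\rho)$. By \eqref{wprime} and \eqref{kappa}, $\frac49\rho w'(\rho)=1/\kappa$.

To exclude other singularities on the circle, put $\Omega(x,Y)=\frac1{(1-x)(1-Y)}-1$, and define $Y(x)$ by $w=\Omega(x,Y)$. Then \eqref{STeq} becomes
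$$Y=\Phi(x,Y),\qquad \Phi=\zeta(\Omega)+\Omega-x-Y .$$
The series $\Phi$ has nonnegative coefficients and no linear terms. So $Y=x^2+2x^3+\cdots$ has nonnegative coefficients. For $0<x<\rho$ the identity $Y'=\Phi_x+\Phi_YY'$ gives $\Phi_Y<1$, whence $\Phi_Y(\rho,Y(\rho))\le1$. If $|x|=\rho$ and $x\ne\rho$, then $|Y(x)|<Y(\rho)$. So $\Phi$ is analytic at $(x,Y(x))$, and $|\Phi_Y|<1$ there. By the implicit function theorem $Y$, and hence $w$, is analytic at $x$. \qed

\section{Proof of Lemma \ref{inverse}}\label{appA}

Continue $A(\eta)$ from $(0,1/3)$ to the closed lower half-plane with $0$ removed. Near $0$ it equals $1/(2\eta)+2\log\eta$ plus a real analytic function, so $\operatorname{Im}A=-2\pi$ on $[-1,0)$. On $(-\infty,-1)$ and on $(1/3,\infty)$ the derivative $dA/d\eta$ lies in $i\mathbb R_+$. Hence $\operatorname{Im}A\le0$ on $(-\infty,0)\cup(0,1/3]$, while $(1/3,\infty)$ is mapped bijectively onto $i\mathbb R_+$. Moreover $A\to\infty$ exactly when $\eta\to0$ or $\eta\to\infty$.

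Near $1/3$, $A$ is $(1-3\eta)^{5/2}$ times an analytic function that is positive at $1/3$. This defines the inverse for small $A$ with $|\arg A|<\pi$, and gives its behaviour at $0$. Fix $\vartheta\in(0,\pi)$ and lift the ray $\arg A=\vartheta$. The lift leaves $1/3$ into the lower half-plane, in the direction $\arg(1-3\eta)=2\vartheta/5$.

As $dA/d\eta$ has no zeros in the open half-plane, the lift can be continued unless it reaches a nonzero real point. It cannot reach a point where $\operatorname{Im}A\le0$. If it reached $(1/3,\infty)$, then $\vartheta=\pi/2$, and by uniqueness of lifts it would coincide with that interval, contrary to its initial direction. So every ray lifts completely into the open lower half-plane.

The inverse therefore extends holomorphically to $\operatorname{Im}A>0$, and by reflection to $|\arg A|<\pi$. As $A\to\infty$, $\eta$ approaches $\{0,\infty\}$. By connectedness and its behaviour for real $A$, it approaches $0$. The expansion at $0$ then gives $\eta\sim1/(2A)$. \qed

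\end{document}
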